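\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bs}{\mathbf s}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[A short proof of the structured phase on the hypercube]{A short proof of a graph container lemma and of the structured phase of the hard-core model on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen, Malekshahian and Park found the asymptotic size of the minority side in the hard-core model on the hypercube $Q_d$ for activities $C\log^2 d/d^{1/2}\le\lam\le\sqrt2-1$. We give a short, self-contained proof of their theorem, which works down to $\lam=C\log^2 d/d$. The same argument gives a slightly stronger form of their graph container lemma. Our containers are defined in one step, by testing two random neighbours of each vertex. The proof needs no container algorithm, entropy inequality or cluster expansion.
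\end{abstract}

\maketitle

\section{Introduction}

For a finite graph $\Sigma$ and an \emph{activity} $\lam>0$, the \emph{hard-core measure} $\mu_{\Sigma,\lam}$ picks an independent set $I$ of $\Sigma$ with probability proportional to $\lam^{|I|}$. If $\Sigma$ is bipartite and expands well, one expects a sample to lie almost entirely on one side once $\lam$ is large enough. The standard test case is the hypercube $Q_d$, the graph on $\{0,1\}^d$ whose edges join vectors that differ in exactly one coordinate. We write $\cE$ and $\cO$ for its even and odd sides.

Kahn~\cite{Kahn} used entropy to show that one side of $Q_d$ dominates at every fixed activity. Galvin~\cite{Galvin}, building on the graph containers of Sapozhenko~\cite{Sap}, obtained far more precise estimates for $\lam=\Omega(\log d/d^{1/3})$, and Jenssen and Perkins~\cite{JP} sharpened these with the cluster expansion. Jenssen, Malekshahian and Park~\cite[Theorem 1.1]{JMP} then reached $\lam=\Omega(\log^2d/d^{1/2})$. The purpose of this paper is to give a simple proof of their theorem, in the following stronger form.

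\begin{thm}\label{thm:main}
There is a constant $C>0$ such that if $C\log^2d/d\le\lam\le\sqrt2-1$ and $\bI$ has law $\mu_{Q_d,\lam}$, then with probability tending to $1$ as $d\to\infty$,
\begin{equation}\label{eq:size}
\left||\bI|-\frac{\lam}{1+\lam}2^{d-1}\right|\le\frac{d\lam^22^d}{(1+\lam)^d}
\end{equation}
and
\begin{equation}\label{eq:minority}
\min\{|\bI\cap\cE|,|\bI\cap\cO|\}=(1+o(1))\frac\lam2\left(\frac2{1+\lam}\right)^d.
\end{equation}
\end{thm}

The statement in~\cite{JMP} assumes $\lam\ge C\log^2d/d^{1/2}$ and has an extra factor $\omega(1)$ on the right of~\eqref{eq:size}. Our lower bound on $\lam$ is optimal up to a factor $O(\log^2d)$, since the model is disordered for $\lam\le c/d$ by the work of Weitz~\cite{Weitz}.

The earlier work closest to ours in method is that of Hadas and Peled~\cite{HP}. By an entropy argument they showed that for every fixed $k$ and $\lam\ge C_k\log d/d$, the minority side typically has at most $2^d/d^k$ vertices. This covers slightly smaller activities than Theorem~\ref{thm:main}, but it does not give \eqref{eq:size} or~\eqref{eq:minority}, where the bounds are smaller than $2^d$ by a factor exponential in $\lam d$. They deduced phase coexistence on $\mathbb Z^d$ for $\lam=\Omega(\log d/d)$, and Keevash~\cite{Keevash} has since found the asymptotic threshold for that problem. Section~\ref{sec:outline} describes the ideas that we share with~\cite{HP}.

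\subsection{The graph container lemma}

The technical core of~\cite{JMP} is an estimate for general bipartite graphs, and we reprove this as well. Fix $\delta\ge1$ and $\beta>0$. Throughout, $2\le d_Y\le d_X$ are integers and $\Sigma=X\sqcup Y$ is a finite bipartite graph such that
\begin{equation}\label{eq:hyp}
d_X\le d(x)\le\delta d_X,\qquad d(y)\le d_Y,\qquad |N(N(y))|\ge\beta d_Xd_Y
\end{equation}
for all $x\in X$ and $y\in Y$. Here $d(\cdot)$ is the degree and $N(\cdot)$ the neighbourhood. A set $A\sub X$ is \emph{$2$-linked} if it is connected under the relation of having a common neighbour, and its \emph{closure} is $[A]=\{x\in X:N(x)\sub N(A)\}$. For positive integers $a,g$, let $\cG(a,g)$ be the family of $2$-linked $A\sub X$ with $|[A]|=a$ and $|N(A)|=g$.

\begin{lem}\label{lem:container}
For every $\delta'>0$ there is $C=C(\delta,\beta,\delta')$ such that if $\Sigma$ satisfies~\eqref{eq:hyp}, $g-a\ge\delta'g/d_Y$ and $\lam\ge C\log^{3/2}d_X/d_X^{1/2}$, then
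\[
\sum_{A\in\cG(a,g)}\lam^{|A|}\le|Y|(1+\lam)^ge^{-(g-a)\log^2d_X/d_X}.
\]
\end{lem}

This implies~\cite[Lemma 1.2]{JMP}, which has $\log^2d_X$ in place of $\log^{3/2}d_X$ and a factor $1/6$ in the exponent. Indeed, besides our degree bounds, that lemma assumes that $d(y)\ge d_Y/\delta$ and that every subset of $N(y)$ of size greater than $d_Y/(2\delta)$ has at least $\delta''d_Xd_Y/(2\delta)$ neighbours. Applying this to $N(y)$ itself gives~\eqref{eq:hyp} with $\beta=\delta''/(2\delta)$.

\subsection{Organization}
Both results follow from Lemma~\ref{lem:key}, which is stated in Section~\ref{sec:prelim} and proved in Section~\ref{sec:key}. We deduce Lemma~\ref{lem:container} in Section~\ref{sec:container} and Theorem~\ref{thm:main} in Section~\ref{sec:cube}; these two sections are independent of each other. Section~\ref{sec:remarks} records two further consequences.

\subsection{Notation and usage}
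We write $N^2(\cdot)$ for $N(N(\cdot))$. The \emph{$2$-components} of a subset of $X$ are its maximal $2$-linked subsets, and $\cL_v$ is the family of $2$-linked subsets of $X$ that contain $v$. A \emph{$p$-random} subset contains each element independently with probability $p$. Logarithms are natural, implicit constants depend only on $\delta$ and $\beta$, and `whp' means with probability tending to $1$ as $d\to\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Proof outline}\label{sec:outline}
The proof in~\cite{JMP} builds a $\varphi$-approximation of each $A$, refines it through about $\log d$ rounds of a $\psi$-approximation algorithm, and then reconstructs $A$. We replace these steps by the following observation.

Suppose that $\Sigma$ is $d$-regular. Let $G=N(A)$, and let $\theta_x$ be the fraction of the neighbours of $x\in X$ that lie in $G$. Give each $x$ two random neighbours as \emph{witnesses}, and let $S$ be the set of $x$ whose witnesses both lie in $G$. Then $S$ contains $A$, and
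\[
\E|S|=\sum_x\theta_x^2=|G|-b,\qquad\text{where }b=\sum_x\theta_x(1-\theta_x).
\]
So the container $S$ saves a factor $(1+\lam)^b$ over the benchmark $(1+\lam)^{|G|}$.

To specify $S$ we must say which witnesses lie in $G$. We predict whether $y\in G$ by looking at a random \emph{proxy} $\pi(y)\in N^2(y)$; on average only $O(b)$ predictions are wrong. It is enough to list the proxies that lie in $G$ and the witnesses that are predicted wrongly. The random choices can be coordinated so that witnesses have density $O(\log d/d)$ and proxies have density $O(\log d/d^2)$. At a cost of $O(\log d)$ per listed vertex, the total is $O((b+|G|/d)\log^2d/d)$. The relevant sets in $Q_d$ have $|G|/d=O(b)$, so the saving beats the cost when $\lam\ge C\log^2d/d$.

Several of these ideas have precedents. The roughness parameter of Hadas and Peled~\cite{HP} is a normalization of $\sum_x\min\{\theta_x,1-\theta_x\}$, which is within a factor $2$ of $b$. The plan of exposing a sparse random set, encoding the outcome by local expansion, and measuring both gain and loss by the roughness also appears in~\cite{HP}. The use of a random sample of density $\log d/d^2$ goes back to Sapozhenko~\cite{Sap} (see~\cite{GalvinNotes}). We coordinate the choices by min-wise hashing~\cite{Broder}, and we do the counting with disjoint events, as in the percolation bound for lattice animals~\cite{Kesten}. What we add is the two-witness container and its encoding by proxies. These give a bound for individual $2$-linked sets, which is what the sharp asymptotics require.

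\subsection{Preliminary results}
The next fact coordinates the random choices.

\begin{prop}\label{prop:first}
Consider a family of subsets of $Y$, each of size at least $m>0$, and a vertex $y$ lying in at most $k$ of them, where $k\ge1$. In a uniformly random ordering of $Y$, the probability that $y$ is the first element of some set of the family is at most $(1+\log k)/m$.
\end{prop}

\begin{proof}
Let $\rho=(\log k)/m$; we may assume that $\rho<1$. Order $Y$ by independent uniform labels in $[0,1]$. The label of $y$ is at most $\rho$ with probability $\rho$. For a set $B\ni y$ of the family, the probability that $y$ is first in $B$ and has label above $\rho$ is $(1-\rho)^{|B|}/|B|\le e^{-\rho m}/m=1/(km)$. Now take a union bound.
\end{proof}

To each $A\sub X$ we attach the quantities
\[
G=N(A),\quad g=|G|,\quad a=|[A]|,\quad \theta_x=\frac{|N(x)\cap G|}{d(x)},\quad b=\frac1{d_Y}\sum_{x\in X}d(x)\theta_x(1-\theta_x),
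\]
leaving their dependence on $A$ implicit, and the weight $w(A)=\lam^{|A|}(1+\lam)^{-g}$. We also set
\[
p=\frac{\lam}{1+\lam},\qquad L=\log(1+\lam),\qquad u=\frac{\log^2d_X}{d_X}.
\]

\begin{lem}\label{lem:key}
There is $K=K(\delta,\beta)>0$ such that for every $\lam>0$ and $v\in X$,
\[
\sum_{A\in\cL_v}w(A)e^{\Phi_i(A)}\le1\qquad(i=1,2),
\]
where
\[
\Phi_1(A)=(L-Ku)b-\frac{Kug}{d_Y},\qquad \Phi_2(A)=L(g-a)-Kb\log d_X-\frac{Kug}{d_Y}.
\]
\end{lem}

Theorem~\ref{thm:main} uses only the case $i=1$.

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Let $\Delta=\delta d_Xd_Y$, so that $|N^2(y)|\le\Delta$ for all $y\in Y$ and $\log\Delta=O(\log d_X)$. We begin with an arbitrary map $\pi:Y\to Y$ (the proxies) and arbitrary sets $W_x\sub N(x)$ for $x\in X$ (the witnesses). Put $W=\bigcup_xW_x$, and for $A\sub X$ define
\[
S=\{x\in X:W_x\sub G\},\qquad D=G\,\triangle\,\pi^{-1}(G),\qquad r=|G\cap\pi(Y)|+|D\cap W|.
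\]
Thus $S\supseteq A$ is the container, $D$ is the set of wrong predictions, and $r$ is the length of the list in the outline.

\begin{lem}\label{lem:guess}
For every choice of $\pi$ and $(W_x)$, and every $v\in X$,
\begin{equation}\label{eq:guess}
\sum_{A\in\cL_v}\lam^{|A|}(1+\lam)^{-|S|}\,\Delta^{-2r}e^{-4g/\Delta}\le1.
\end{equation}
\end{lem}

\begin{proof}
We try to guess $A$ at random. Let $\eps=\Delta^{-2}$. Take $\eps$-random sets $\mathbf T,\mathbf U\sub Y$ and a $p$-random set $\mathbf R\sub X$, all independent, and put
\[
\mathbf F=\pi^{-1}(\mathbf T)\,\triangle\,\mathbf U,\qquad \mathbf B=\{x\in\mathbf R:W_x\sub\mathbf F\}.
\]
Given $A\in\cL_v$, let $W'=W\cap N^2(G)$ and consider the event
\begin{equation}\label{eq:event}
\mathbf T\cap\pi(W')=G\cap\pi(W'),\qquad \mathbf U\cap W'=D\cap W',\qquad \mathbf R\cap S=A.
\end{equation}
As $|W'|\le\Delta g$, the first two conditions hold with probability at least $\eps^r(1-\eps)^{2\Delta g}\ge\Delta^{-2r}e^{-4g/\Delta}$. The third is independent of them and has probability $\lam^{|A|}(1+\lam)^{-|S|}$. It therefore suffices to show that the events~\eqref{eq:event} for different $A\in\cL_v$ are disjoint.

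Suppose that~\eqref{eq:event} holds. Since $G=\pi^{-1}(G)\,\triangle\,D$, the sets $\mathbf F$ and $G$ agree on $W'$. Every $x\in N^2(A)=N(G)$ has $W_x\sub W'$, so such an $x$ lies in $\mathbf B$ if and only if it lies in $\mathbf R\cap S=A$. Hence $\mathbf B\cap N^2(A)=A$. This means that $A$ is the $2$-component of $\mathbf B$ containing $v$, so $\mathbf B$ determines $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We choose $\pi$ and $(W_x)$ at random and take expectations in~\eqref{eq:guess}. Jensen's inequality, applied to each term, gives
\begin{equation}\label{eq:jensen}
\sum_{A\in\cL_v}w(A)\exp\left\{L(g-\E|S|)-2\log\Delta\cdot\E r-\frac{4g}\Delta\right\}\le1.
\end{equation}

Let $\pi(y)$ be the first element of $N^2(y)$ in a uniformly random ordering of $Y$. Each vertex lies in at most $\Delta$ of the sets $N^2(y)$, so Proposition~\ref{prop:first} and~\eqref{eq:hyp} give
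\begin{equation}\label{eq:proxies}
\E|G\cap\pi(Y)|\le\frac{(1+\log\Delta)g}{\beta d_Xd_Y}.
\end{equation}
The number of ordered pairs $(y,y')$ that have a common neighbour and exactly one entry in $G$ is at most $2\sum_xd(x)^2\theta_x(1-\theta_x)$. For each of them, $\pi(y)=y'$ with probability $1/|N^2(y)|$. Hence
\begin{equation}\label{eq:errors}
\E|D|\le\frac2{\beta d_Xd_Y}\sum_xd(x)^2\theta_x(1-\theta_x)\le\frac{2\delta}\beta\,b.
\end{equation}

For $i=1$, take two more uniformly random orderings of $Y$, with all three independent. Let $W_x$ consist of the first element of $N(x)$ in each of these two orderings. These are independent uniform neighbours of $x$, possibly equal. Since $d(y)\le d_Y\le d(x)$ for all $x\in X$ and $y\in Y$,
\[
\E|S|=\sum_x\theta_x^2\le\frac1{d_Y}\sum_xd(x)\theta_x^2=\frac1{d_Y}\sum_{y\in G}d(y)-b\le g-b.
\]
By Proposition~\ref{prop:first}, each $y$ lies in $W$ with probability at most $2(1+\log d_Y)/d_X$. As $W$ is independent of $D$, the bounds \eqref{eq:proxies} and~\eqref{eq:errors} yield
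\[
\E r=O\left(\frac{\log d_X}{d_X}\Big(b+\frac g{d_Y}\Big)\right).
\]
So the exponent in~\eqref{eq:jensen} is at least $\Phi_1(A)$ if $K$ is large enough.

For $i=2$, take $W_x=N(x)$. Then $S=[A]$, while \eqref{eq:proxies} and~\eqref{eq:errors} give $\E r=O(b+g\log d_X/(d_Xd_Y))$. So the exponent in~\eqref{eq:jensen} is at least $\Phi_2(A)$ if $K$ is large enough.
\end{proof}

\section{Proof of Lemma~\ref{lem:container}}\label{sec:container}

We average the two bounds of Lemma~\ref{lem:key} so as to eliminate $b$. Put
\[
\alpha=(\log d_X/d_X)^{1/2}<2/3,\qquad \kappa=\alpha\log d_X<2,
\]
and note that $u=\alpha\kappa\le\kappa$. By hypothesis $\lam\ge C\kappa$, so concavity of the logarithm gives $L\ge\frac\kappa2\log(1+2C)$. We may therefore choose $C$ so that $L\ge\kappa\max\{4K,1+K/\delta'\}$. For $A\in\cG(a,g)$ we have
\[
(1-\alpha)\Phi_1(A)+\alpha\Phi_2(A)=\big[(1-\alpha)(L-Ku)-K\kappa\big]b+\alpha L(g-a)-\frac{Kug}{d_Y}\ge u(g-a),
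\]
because the bracket is non-negative, $\alpha L\ge(1+K/\delta')u$ and $g/d_Y\le(g-a)/\delta'$. By convexity, $e^{u(g-a)}\le(1-\alpha)e^{\Phi_1(A)}+\alpha e^{\Phi_2(A)}$. Multiplying by $w(A)$ and applying Lemma~\ref{lem:key} for each $v\in X$, we obtain
\[
e^{u(g-a)}\sum_{A\in\cG(a,g)}w(A)\le|X|.
\]
Finally, counting edges gives $d_X|X|\le d_Y|Y|$, so $|X|\le|Y|$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:cube}

In this section $\Sigma=Q_d$ with $d$ large, $X=\cE$, $Y=\cO$ and $n=2^{d-1}$. Since $|N^2(y)|=1+\binom d2$, condition~\eqref{eq:hyp} holds with $d_X=d_Y=d$, $\delta=1$ and $\beta=1/4$. We take $C=80K$, with $K$ from Lemma~\ref{lem:key}. Following~\cite{Sap,Galvin}, we call a subset $A$ of either side \emph{small} if $|[A]|\le n/2$. Subsets of small sets are small.

\begin{lem}\label{lem:iso}
If $A\sub\cE$ is small, then $b\ge g/(3d)$. If in addition $|A|\ge2$, then $b\ge5d/3$.
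\end{lem}

\begin{proof}
Let $P$ be the adjacency matrix of $Q_d$ divided by $d$. The characters $\chi_J(z)=2^{-d/2}(-1)^{\sum_{j\in J}z_j}$, for $J\sub\{1,\dots,d\}$, form an orthonormal eigenbasis of $P$ with eigenvalues $\rho_J=1-2|J|/d$. The coefficients $c_J=\langle\mathbf 1_G,\chi_J\rangle$ satisfy $\sum_Jc_J^2=g$ and $c_J^2\le g^2/2^d$, and
\begin{equation}\label{eq:fourier}
b=g-\sum_{x\in\cE}\theta_x^2=g-\|P\mathbf 1_G\|^2=\sum_J(1-\rho_J^2)c_J^2.
\end{equation}
All but two sets $J$ have $1-\rho_J^2\ge2/d$. So if $g\le3n/4$, then $b\ge\frac2d(g-g^2/n)\ge g/(2d)$. If $g>3n/4$, then $a\le2g/3$. Since $1-\theta_x\ge1/d$ for $x\notin[A]$, in this case
\[
b\ge\frac1d\sum_{x\in\cE\setminus[A]}\theta_x=\frac{g-a}d\ge\frac g{3d}.
\]

This proves the first assertion, and also the second when $g\ge5d^2$. Suppose that $g<5d^2$. By Hoeffding's inequality at most $2e^{-d/18}2^d$ sets $J$ have $|\rho_J|>1/3$, so~\eqref{eq:fourier} gives
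\[
b\ge\tfrac89\big(g-2e^{-d/18}g^2\big)=\big(\tfrac89-o(1)\big)g.
\]
If $|A|\ge2$, then $g\ge2d-2$, and so $b\ge5d/3$.
\end{proof}

In the range of the theorem we have $L\ge\lam/2\ge40Ku$. Hence Lemma~\ref{lem:iso} shows that every small $A$ satisfies
\begin{equation}\label{eq:gain}
\Phi_1(A)\ge(L-4Ku)b\ge\tfrac9{10}Lb,
\end{equation}
and that this is at least $3Ld/2$ if $|A|\ge2$. By Lemma~\ref{lem:key}, for every $v\in\cE$,
\begin{equation}\label{eq:tail}
\sum_{\substack{A\in\cL_v\text{ small}\\|A|\ge2}}w(A)\le(1+\lam)^{-3d/2}.
\end{equation}
What remains is a Peierls estimate and a second moment calculation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $I$ is independent, then so is $[I\cap\cE]\cup[I\cap\cO]$. Indeed, a vertex $y\in[I\cap\cO]$ with a neighbour in $[I\cap\cE]$ would have a neighbour in $I\cap\cE$, and the latter would lie in $N(y)\sub N(I\cap\cO)$. Since $Q_d$ has a perfect matching, the two closures have total size at most $n$, so $I\cap\cE$ or $I\cap\cO$ is small. By symmetry, it suffices to prove the theorem conditionally on $\bA:=\bI\cap\cE$ being small, and we condition on this from now on. Summing over $\bI\cap\cO$ shows that $\PP(\bA=A)$ is proportional to $w(A)$ for small $A$.

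Let $q=\lam(1+\lam)^{-d}$ be the weight of a single vertex, and let $M=nq$, the main term in~\eqref{eq:minority}. The upper bound on $\lam$ gives $M\ge\lam2^{d/2-1}\to\infty$. The lower bound shows that $(1+\lam)^{-d/2}$ decays faster than any power of $d$.

A set $B$ is a union of $2$-components of $A$ exactly when $A=A'\cup B$ for some (unique) $A'$ with $N(A')\cap N(B)=\emptyset$, and then $w(A)=w(A')w(B)$. Therefore
\begin{equation}\label{eq:peierls}
\begin{split}
&\PP(B\text{ is a union of $2$-components of }\bA)\\
&\qquad=w(B)\,\PP\big(N(\bA)\cap N(B)=\emptyset\text{ and }\bA\cup B\text{ is small}\big)\le w(B).
\end{split}
\end{equation}
Let $\bs$ be the number of $2$-components of $\bA$ of size one. We apply~\eqref{eq:peierls} to singletons, to pairs with no common neighbour, and to the sets in~\eqref{eq:tail}. This gives
\begin{equation}\label{eq:moments}
\E\bs\le M,\qquad \E[\bs(\bs-1)]\le M^2,\qquad \E[|\bA|-\bs]\le n(1+\lam)^{-3d/2}=o(M).
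\end{equation}
In particular $\E|\bA|=o(n/d^3)$, so whp $|\bA|\le n/d^3$. On this event all but at most $n/d$ vertices $v\in\cE$ lie outside $N^2(\bA)$. Moreover $\bA\cup\{v\}$ is then small, as its closure lies in $N^2(\bA\cup\{v\})$, a set of size at most $n/d+d^2$. Summing the equality in~\eqref{eq:peierls} over $B=\{v\}$ now gives $\E\bs=(1-o(1))M$. Hence $\operatorname{Var}\bs\le M^2+M-(\E\bs)^2=o(M^2)$. By Chebyshev's inequality for $\bs$ and Markov's inequality for $|\bA|-\bs$, whp
\begin{equation}\label{eq:A}
|\bA|=(1+o(1))M.
\end{equation}

Given $\bA$, the set $\bI\cap\cO$ is a $p$-random subset of $\cO\setminus N(\bA)$. Its size has conditional variance at most $n$, so whp it is within $\sqrt{dn}$ of $p(n-|N(\bA)|)$. The quantity $\lam M=n\lam^2(1+\lam)^{-d}$ is decreasing in $\lam$ for $\lam\ge2/(d-2)$, and it is of order $\sqrt n$ at $\lam=\sqrt2-1$. Thus $\sqrt{dn}=o(d\lam M)$. As also $d\lam\to\infty$, whp
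\[
\big||\bI|-pn\big|\le(1+pd)|\bA|+\sqrt{dn}\le(1+o(1))d\lam M\le2d\lam M,
\]
which is~\eqref{eq:size}. Finally, $M$ and $d\lam M$ are both $o(pn)$, so whp $|\bA|=o(|\bI|)$. The minimum in~\eqref{eq:minority} is then $|\bA|$, and~\eqref{eq:A} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The algorithmic results of~\cite{JMP} rest on a container lemma for $d$-regular expanders that assumes nothing about second neighbourhoods \cite[Lemma 6.2]{JMP}. Our argument covers this setting after one change: let $\pi(y)$ be the first element of $N(x_y)$, where $x_y$ is an independent uniform neighbour of $y$. Then \eqref{eq:proxies} and~\eqref{eq:errors} become $\E|G\cap\pi(Y)|\le(1+\log d)g/d$ and $\E|D|=2b$, so Lemma~\ref{lem:key} holds with $g$ in place of $g/d_Y$. Section~\ref{sec:container} then gives Lemma~\ref{lem:container} for every $d$-regular bipartite graph, under the assumption $g-a\ge\delta'g$.

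Jenssen, Malekshahian and Park conjectured that their container lemma, with a saving of the form $\exp\{-(g-a)/d_X^{O(1)}\}$, extends to $\lam=\tilde\Omega(1/d_X)$ \cite[Conjecture 1.3]{JMP}. For $Q_d$ with $d$ large, $a\le2^{d-2}$ and $\lam\ge C\log^2d/d$, Lemmas~\ref{lem:key} and~\ref{lem:iso} together with~\eqref{eq:gain} give
\[
\sum_{A\in\cG(a,g)}\lam^{|A|}\le2^{d-1}(1+\lam)^{g-3g/(10d)},
\]
which is a bound of this form. We make no claim about the conjecture for general graphs.

\end{document}
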